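\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\title{Deterministic particle creation and destruction\\ without dead particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pilot-wave formulations of quantum field theory (QFT) describe changes of the
particle number either by random jumps or with the help of further variables,
such as an infinite sea of unobservable particles. We show that neither is
needed. For a QFT with smooth and integrable probability currents and with
nodes of measure zero, we construct an explicit law of motion whose only
variables, besides the wave function, are the positions of finitely many
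particles. Their world lines are continuous and really begin and end.
Almost every trajectory exists for all times, the configuration at one time
determines the whole history, and the Born rule holds exactly at every time.
The velocities can be made arbitrarily close in the mean to the Bohmian ones,
and creation and destruction events are no more frequent than in the stochastic
Bell-type theory. We verify the hypotheses for $\phi^4$ theory with cutoffs, at
any coupling. The flow is not Lipschitz, the law refers to a preferred frame,
and the vacuum, if it occurs, is represented by one auxiliary particle.
We prove that none of these three features can be avoided in general.
\end{abstract}

\section{Introduction}

In the Bohmian interpretation of quantum mechanics \cite{bohm}, the state of a
system consists of a wave function and the positions of the particles. The
positions evolve continuously and deterministically. If they obey the Born rule
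at one time, then they obey it at all times. Can these properties be kept in
quantum field theory (QFT), where particles are created and destroyed?

One line of work gives up determinism. In Bell-type QFT
\cite{bell,dgtz1,dgtz2}, the configuration jumps at random between sectors with
different numbers of particles. D\"urr, Goldstein, Tumulka and Zangh\`\i{} write
that the equilibrium distribution ``more or less dictates'' stochastic creation
\cite{dgtz2}. Interior-boundary conditions make destruction deterministic, but
creation remains random \cite{ibc}. For reviews, see \cite{tum,oldo}.

A second line of work keeps determinism and changes the variables. One may give
each particle an effectivity \cite{nikeff} or a visibility \cite{sver}, replace
particles by fields \cite{struyve}, or take the Dirac sea literally, so that no
fermion is ever created \cite{cs,deo}. Our starting point is the proposal of
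Nikoli\'c \cite{nik}, in which every state describes infinitely many particles.
Those with zero 4-velocity are called dead, and creation is the revival of a
dead particle. The equations have a Lorentz-covariant form, but they are formal,
since they involve Lebesgue measure and a Green function in infinitely many
dimensions. The Born rule at a fixed time is recovered only for outcomes of
measurements. Moreover, a measurement strictly destroys a particle only if the
detector states have exactly no overlap.

The aim of this paper is to obtain deterministic creation and destruction on
the ordinary configuration space of finitely many particles, the space used by
Bell-type QFT. To our knowledge, no such theory has been constructed before.
Compared with \cite{nik}, the infinite sea is removed, creation and destruction
are exact, the Born rule holds at each time, and the trajectories are proved to
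exist. Compared with \cite{dgtz1,dgtz2}, the randomness of the dynamics is
removed. We lose the covariant form of \cite{nik}, and we prove that a
deterministic theory of this kind cannot in general be covariant even under
rotations.

Several of our tools are borrowed. As in \cite{nikeff,nik}, we correct a
nonconserved current by solving a divergence equation, for which we use the
formula of Bogovski\u{\i} \cite{bog}. The interleaving of digits goes back to
Cantor, and the encoding of several variables by a sum of monotone functions to
Kolmogorov \cite{kolm}. That irregular divergence-free fields can change the
dimension of a set is known from \cite{aiz,fpr}. The existence proof adapts the
flux method of \cite{berndl,tg,tt}. The new ingredient is a current that joins
spaces of different dimensions in a one-to-one way, and keeps doing so when an
arbitrary smooth current is added to it.

Sec.~\ref{SEC2} explains the mechanism informally. Sec.~\ref{SEC3} constructs a
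conserved current, with no reference to any interpretation. Sec.~\ref{SEC4}
defines the trajectories, proves the main result (Theorem~\ref{T1}), and shows
which features of it are unavoidable (Theorem~\ref{T2}). We conclude in
Sec.~\ref{SEC5}. Two appendices contain standard estimates.

We set $\hbar=c=1$. For vectors in configuration space, $|\cdot|$ is the largest
absolute value of a component, and distances refer to this norm. For signed
measures, $\|\cdot\|$ is the total variation. Superscripts $\pm$ denote positive
and negative parts.

\section{Main ideas}
\label{SEC2}

This section is only a guide, and the proofs do not rely on it.

Consider a particle that can emit a second one. The configuration space has a
3-dimensional sector and a 6-dimensional sector, and probability flows from the
first to the second. A deterministic description meets two obstacles. First, the
Schr\"odinger equation removes only a fraction of the probability at each point,
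while a deterministic law must treat all systems with the same configuration
alike. Second, three coordinates must determine six coordinates with a
continuous joint distribution, and the emitter must not jump in the process.

The first obstacle is overcome by the freedom to change the current without
changing the density. We divide the configuration space into cells of a small
size $\eps$. All the probability that must pass from one cell to another is
collected in a {\em sink} in the first cell and released from a {\em source} in
the second. The particle emits exactly when it falls into a sink. Since the
probability is moved only over distances of order $\eps$, the correction to the
velocity is small on average.

How can the sink be joined to the source? The field lines that enter a sink in
three dimensions are labeled by two numbers, while those that leave a source in
six dimensions are labeled by five. We may take all these numbers to be uniformly
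distributed in $(0,1)$. By interleaving their binary digits, we turn either the
two numbers or the five numbers into a single sequence of independent fair bits.
Thus the two families of field lines can be matched in a way that conserves
probability.

It remains to realize this matching by continuous motion. We take the sink and
the source to be short segments, along which only one coordinate $y$ of the
emitter varies. We then bend the field lines so that {\em each of them lands at
a different point of the segment}. The ternary digits of the landing point $y$
record the sequence of bits. We call such a bundle of field lines a
{\em funnel}. Continuity of $y$ now joins almost every line of the incoming
funnel to exactly one line of the outgoing funnel.

Hence the information that fixes the motion of the new particle is carried by
the position of the old one. When a particle is destroyed, the information about
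it is returned to the position of a survivor, so the evolution is reversible.
Only the vacuum has no position in which anything could be stored.

\section{Interpretation-independent results}
\label{SEC3}

\subsection{Probability currents in the particle-position picture}
\label{SEC3.1}

Let $\Q_n=\R^{3n}/S_n$ be the space of unordered configurations of $n$
particles, with the volume element $dq$ induced by Lebesgue measure. Let $\Q$ be
the disjoint union of these sectors. Functions and vector fields on $\Q_n$ are
identified with permutation-covariant ones on $\R^{3n}$, and ``smooth'' means
$C^\infty$ there. The particles may carry one of finitely many species labels,
which we suppress. There is then a sector for each list of particle numbers, and
only particles of the same species are permuted or identified with each other.

Let $\rho_t(q)$ be the Born probability density of the state $\Psi_t$, summed
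over spin indices. Write the Hamiltonian as $\hat H=\hat H_0+\hat V$, where the
free part has a probability current $J_0$. The Schr\"odinger equation gives the
balance equation \cite{dgtz2}
\begin{equation}\label{balance}
\partial_t\rho+\nabla\cdot J_0=S, \qquad S(t,q)\,dq=\K_t(dq\times\Q),
\end{equation}
where
\begin{equation}\label{K}
\K_t(dq\times dq')=2\,{\rm Im}\,
\langle\Psi_t|\hat P(dq)\hat V\hat P(dq')|\Psi_t\rangle
\end{equation}
and $\hat P$ denotes the position projectors. The signed measure $\K_t$ is
antisymmetric under $q\leftrightarrow q'$. In Bell-type QFT the velocity is
$J_0/\rho$, and the mean number of jumps from $dq'$ to $dq$ during $dt$ is
$\K_t^+(dq\times dq')\,dt$. The total mean jump rate is $\frac12\|\K_t\|$.

The vacuum sector is a single point, and we treat it separately. If its
probability $p_0(t)$ vanishes for all $t$, we omit it. Otherwise we replace it by
the 1-particle sector of an auxiliary species. In this sector we put $J_0=0$,
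and we spread both $p_0(t)$ and the vacuum part of $\K_t$ with a fixed normalized
Gaussian. This preserves (\ref{balance}). The auxiliary particle is present only
when no other particle is. From now on every sector has dimension at least 3.

We shall use only (\ref{balance}), the antisymmetry of $\K_t$, and the following
assumptions.
\begin{itemize}
\item[(A1)] Each $\rho_t$ is a probability density, $\rho$ and $J_0$ are smooth
in $(t,q)$, and $\int_{-T}^T dt\int dq\,|J_0|<\infty$ for every $T$.
\item[(A2)] Each $\K_t$ is a finite signed measure on $\Q\times\Q$, and
$t\mapsto\K_t$ is smooth in the total variation norm.
\item[(A3)] For each $t$ and each sector, either $\rho_t>0$ almost everywhere in
the sector, or $\rho_t$, $J_0(t,\cdot)$ and $|\K_t|(\,\cdot\times\Q)$ all vanish
in it.
\end{itemize}
In particular, the particles may be bosons or fermions, and the Hamiltonian may
depend on time.

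\subsection{Interacting scalar QFT}
\label{SEC3.2}

The interacting example of \cite{nik} is $\phi^4$ theory. We define it with a
momentum cutoff $\Lambda$ and an integrable spatial cutoff $g\geq0$. The Hilbert
space is the bosonic Fock space over those functions in $L^2(\R^3)$ whose Fourier
transforms vanish for ${\bf k}^2>\Lambda^2$. The free Hamiltonian is the second
quantization of $\omega=\sqrt{{\bf k}^2+m^2}$, with $m>0$, and
\begin{equation}\label{phi4}
\hat V=\frac{\lambda}{4}\int d^3x\,g({\bf x}):\!\hat\phi^4({\bf x})\!:\,,\qquad
\hat\phi({\bf x})=\hat a(f_{\bf x})+\hat a^\dagger(f_{\bf x}).
\end{equation}
Here $\lambda\geq0$, and $f_{\bf x}$ is the translate by ${\bf x}$ of the real
function $f$ whose Fourier transform is $[2(2\pi)^3\omega]^{-1/2}$ below the
cutoff. Since $:\!\hat\phi^4\!:\;=(\hat\phi^2-3\|f\|^2)^2-6\|f\|^4$, we have
$\hat V\geq-E_0$ for a constant $E_0\geq0$. Let $\hat H$ be the Friedrichs
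extension of $\hat H_0+\hat V$ from the vectors with a bounded number of
particles.

In the sector $\Q_n$ we have $\rho=n!\,|\Psi_n|^2$. For the $i$th particle we use
the current of the square-root Hamiltonian \cite{kr}, written as
\begin{equation}\label{J0}
{\bf J}_{0,i}=2\,n!\int_0^\infty d\tau\;{\rm Im}\left[
(e^{-\tau\omega_i}\Psi_n)^*\,\nabla_i\,e^{-\tau\omega_i}\Psi_n\right].
\end{equation}
When $\omega_i$ is replaced by $m$, this is the usual nonrelativistic current.

\begin{proposition}\label{P1}
Let $\Psi_0$ be normalized and lie in the domain of every power of $\hat H$. Then
$\Psi_t=e^{-i\hat Ht}\Psi_0$ satisfies (\ref{balance}) and {\rm (A1)--(A3)}.
The measure $\K_t$ connects only configurations that differ by the removal and
addition of at most four field quanta in total.
\end{proposition}

The proof is in Appendix~\ref{APPA}. These states are dense and include all
states of bounded energy. Since $\hat H$ conserves the parity of the particle
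number, states of odd parity need no auxiliary particle.

\subsection{The funnel}
\label{SEC3.3}

We now work in $\R^D$ with $D\geq3$, and put $d=D-1$. Fix a smooth probability
density $\gamma$ on $\R$ that is positive exactly on $(0,1)$. Let $\bar\gamma$ be
its distribution function, and let $\Gamma(\xi)=\prod_{i=1}^d\gamma(\xi_i)$.
Denote by $[z]_j$ the $j$th binary digit of $z\in[0,1]$. We use the terminating
expansion for dyadic $z<1$, and put $[1]_j=1$. Define
\begin{equation}\label{code}
c(x)=2\sum_{j=1}^\infty[\bar\gamma(x)]_j\,3^{-d(j-1)},\qquad
y(\xi)=\sum_{i=1}^d3^{-i}c(\xi_i).
\end{equation}
The ternary digits of $y(\xi)\in[0,1]$ are twice the interleaved binary digits of
$\bar\gamma(\xi_1),\ldots,\bar\gamma(\xi_d)$.

The function $c$ is bounded, nondecreasing and right-continuous. For $0<u<1$ put
\begin{equation}
c_u(x)=\int dz\,\gamma(z)\,c(x+uz),\qquad w(u)=e^{-1/u}.
\end{equation}
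Then $c_u(x)$ is smooth in $(u,x)$, and its derivatives of order $j$ are
$O(u^{-j})$, uniformly in $x$. It is nondecreasing in both variables, and it
tends to $c(x)$ for every $x$ as $u\to0$. We introduce coordinates $(u,\xi)$ by
$q=\Theta(u,\xi)$, where
\begin{equation}\label{Theta}
\Theta(u,\xi)=\Big(\sum_{i=1}^d3^{-i}c_u(\xi_i)+w\xi_1,\;\;w,\;\;
w\xi_2,\ldots,w\xi_d\Big).
\end{equation}
This is a diffeomorphism of $(0,1)\times\R^d$ onto the slab $0<q_2<e^{-1}$.
Indeed, $q_2$ determines $u$, then $q_3,\ldots,q_D$ determine
$\xi_2,\ldots,\xi_d$, and finally $q_1$ determines $\xi_1$ because
$\partial q_1/\partial\xi_1\geq w>0$.

Let $\Theta'$ be the Jacobian matrix and $\Delta=|\det\Theta'|$. In the
coordinates $(t,u,\xi)$, a current $(\rho,J)$ has the components
\begin{equation}\label{piola}
\big(\Delta\,\rho,\;\Delta\,\Theta'^{-1}J\big).
\end{equation}
This transformation preserves fluxes and unparametrized integral curves, and it
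multiplies the divergence by $\Delta$. Fix a smooth nonincreasing function
$\eta(u)$, equal to 1 near $u=0$ and to 0 near $u=1$. Define
\begin{equation}\label{W}
W=\frac{\eta\,\Gamma}{\Delta}\,\partial_u\Theta,\qquad
b=-\frac{\eta'\,\Gamma}{\Delta}
\end{equation}
in the slab, and $W=0$, $b=0$ outside it. Finally, let
$I=[0,1]\times\{0\}^d$.

\begin{lemma}\label{L1}
{\rm (a)} The map $y$ is one-to-one on $(0,1)^d$. It carries $\Gamma(\xi)d\xi$ to
the standard probability measure $\kappa$ on the middle-thirds Cantor set,
whatever the value of $d$.

{\rm (b)} The function $b$ is a smooth probability density. The field $W$ is
smooth outside $I$, where $\nabla\cdot W=-b$. Both vanish outside $[0,2]^D$, and
$\int|W|\,dq\leq2$. Where $W\neq0$, the distance from $I$ equals $w(u)$.

{\rm (c)} Let $B(t)$ be smooth, and let $\rho$ and $J'$ be smooth near
$\R\times I$. In the coordinates $(t,u,\xi)$, the current $(\rho,BW+J')$ extends
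smoothly to $u=0$, where it equals $B(t)\Gamma(\xi)\partial_u$. Through each point
$(t,0,\xi)$ with $B(t)\Gamma(\xi)\neq0$ there is exactly one integral curve. Along
it, $q\to(y(\xi),0,\ldots,0)$ as $u\to0$.
\end{lemma}

\begin{proof}
(a) A ternary expansion with digits 0 and 2 is unique, so $y(\xi)$ determines
every $\bar\gamma(\xi_i)$, and hence $\xi$. Under $\Gamma d\xi$, the binary digits
of the $\bar\gamma(\xi_i)$ are independent and fair.

(b) By (\ref{piola}), $W$ becomes $\eta\Gamma\partial_u$ in the new coordinates.
This gives its divergence. Also $\int b\,dq=-\int\eta'\Gamma\,du\,d\xi=1$. For
$\xi\in[0,1]^d$, the first component of $\Theta$ lies in $[0,1+w]$, the second is
$w$, and the others lie in $[0,w]$. This proves the statements on support,
distance and smoothness. For such $\xi$, monotonicity in $u$ gives
\[
\int_0^1|\partial_u\Theta|\,du\leq
\int_0^1\Big(\sum_i3^{-i}\partial_uc_u(\xi_i)+w'\Big)du\leq2 .
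\]
Integration against $\Gamma d\xi$ gives the bound on $W$.

(c) Call a function flat if it and all its derivatives vanish faster than any
power of $u$ as $u\to0$, locally uniformly in $(t,\xi)$. All rows of $\Theta'$
except the first are flat. The entries of $\Delta\Theta'^{-1}$ are, up to sign,
minors of order $D-1\geq2$. Each of them contains a flat row, and so does the
determinant. All other factors in (\ref{piola}), including $\rho\circ\Theta$ and
$J'\circ\Theta$, have derivatives bounded by powers of $1/u$. Hence the transform
of $(\rho,J')$ is flat, which proves the first statement.

Where $B\Gamma\neq0$, the extended field is transversal to $u=0$. Its unique
integral curve through $(t,0,\xi)$ can therefore be parametrized by $u$. Since
the $\xi$-components of the field are flat, this curve has
$\xi(u)=\xi+O(u^2)$. The Lipschitz constant of $c_u$ is $O(1/u)$, so
$c_u(\xi_i(u))=c_u(\xi_i)+O(u)\to c(\xi_i)$.
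\end{proof}

\subsection{A conserved current for a variable number of particles}
\label{SEC3.4}

Fix $\eps>0$. All choices made in this subsection are independent of the state,
the Hamiltonian and the time.

We first define the fluxes between cells. Choose a smooth $\chi\geq0$ with compact
support in $(-1,1)^3$, whose integer translates sum to 1. To {\em round} a
particle at ${\bf x}$ means to assign to it the site ${\bf a}\in\eps\mathbb{Z}^3$
with weight $\chi(({\bf x}-{\bf a})/\eps)$. A {\em cell} $\alpha$ is a finite
nonempty unordered list of sites, with repetitions allowed. Given two
configurations $q,q'$, round all their particles and multiply the weights,
rounding a particle common to both only once. Let $\pi_{\alpha\beta}(q,q')$ be
the total weight of the assignments that turn $q$ into $\alpha$ and $q'$ into
$\beta$. These weights sum to 1, and
$\pi_{\alpha\beta}(q,q')=\pi_{\beta\alpha}(q',q)$. The sum
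$\sum_\beta\pi_{\alpha\beta}(q,q')=\chi_\alpha(q)$ depends only on $q$. Define
\begin{equation}\label{B}
B_{\alpha\beta}(t)=\int\pi_{\alpha\beta}(q,q')\,\K_t(dq\times dq').
\end{equation}
It follows that
\begin{equation}\label{Bprop}
B_{\alpha\beta}=-B_{\beta\alpha},\qquad
\sum_\beta B_{\alpha\beta}=\int\chi_\alpha S\,dq,\qquad
\sum_{\alpha,\beta}|B_{\alpha\beta}|\leq\|\K_t\|.
\end{equation}
By (A2), the array $(B_{\alpha\beta})$ is a smooth $\ell^1$-valued function of
$t$.

For each cell choose an ordering $a=({\bf a}_1,\ldots,{\bf a}_n)$ of its sites.
Let $U_\alpha\subset\R^{3n}$ be the cube $|q-a|<\eps$, and let $\nu_\alpha$ be the
number of permutations that fix $a$. For a function or vector field $F$ on
$\R^{3n}$, let $F^\sharp$ be the sum of its images under all permutations. For
functions we have $\int_{\Q_n}F^\sharp=\int_{\R^{3n}}F$. In this notation,
\begin{equation}
\chi_\alpha=\tilde\chi_\alpha^{\,\sharp},\qquad
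\tilde\chi_\alpha(q)=\nu_\alpha^{-1}\prod_{i=1}^n
\chi\big(({\bf x}_i-{\bf a}_i)/\eps\big).
\end{equation}

Next we place the funnels. Enumerate the unordered pairs of distinct cells, and
put $r_{\alpha\beta}=r_{\beta\alpha}=4^{-j}\eps$ for the $j$th pair, $j\geq1$.
Identify as many particles of $\alpha$ as possible, one-to-one, with particles of
$\beta$ at the same sites. Call these the {\em survivors}. Displace each particle
from its site along the third axis by an amount in
$(r_{\alpha\beta},2r_{\alpha\beta})$. Use different amounts for different
particles, and the same amount for a survivor in both cells. This gives points
$p_{\alpha\beta}\in U_\alpha$ and $p_{\beta\alpha}\in U_\beta$. Choose one
survivor as the {\em carrier}. If there are no survivors, choose any particle in
each of the two cells.

In $U_\alpha$, list the first coordinate of the carrier first, and put
\begin{equation}\label{scaled}
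W_{\alpha\beta}(q)=\delta^{1-D}\,W\Big(\frac{q-p_{\alpha\beta}}{\delta}\Big),
\qquad
b_{\alpha\beta}(q)=\delta^{-D}\,b\Big(\frac{q-p_{\alpha\beta}}{\delta}\Big),
\end{equation}
with $D=3n$. This funnel ends on the segment
$I_{\alpha\beta}=p_{\alpha\beta}+\delta I$. Do the same in $U_\beta$, with the
same $\delta=\delta_{\alpha\beta}\leq r_{\alpha\beta}$. Take $\delta$ so small
that the box $p_{\alpha\beta}+\delta[0,2]^D$ lies in the shell
$r_{\alpha\beta}<|q-a|<2r_{\alpha\beta}$ and is disjoint from its images under
nontrivial permutations, and likewise in $U_\beta$. The shells are disjoint.
Hence all the boxes and their permuted images are disjoint, and they accumulate
only at lattice points. The set $Z$ of all lattice points and all segments, with
their permuted images, is therefore closed and of measure zero.

Finally, we connect the funnels to the source term $S$. The function
\begin{equation}\label{sigma}
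\sigma_\alpha=\sum_\beta B_{\alpha\beta}\,b_{\alpha\beta}-\tilde\chi_\alpha S
\end{equation}
is supported in a fixed compact subset of $U_\alpha$. By (\ref{Bprop}), it is
integrable and its integral is zero. It is smooth in $t$ with values in $L^1$,
and smooth in $(t,q)$ for $q\neq a$. Let $R_\alpha$ be the integral operator of
Appendix~\ref{APPB} for the cube $U_\alpha$, which satisfies
$\nabla\cdot R_\alpha\sigma_\alpha=\sigma_\alpha$. Our current is
\begin{equation}\label{J}
J=J_0+J_1,\qquad
J_1=\sum_\alpha\Big(\sum_\beta B_{\alpha\beta}W_{\alpha\beta}
+R_\alpha\sigma_\alpha\Big)^{\!\sharp}.
\end{equation}

\begin{lemma}\label{L2}
{\rm (a)} Outside $Z$, the current $J$ is smooth in $(t,q)$ and
\begin{equation}\label{cons}
\partial_t\rho+\nabla\cdot J=0 .
\end{equation}
Near $I_{\alpha\beta}$, the difference $J-B_{\alpha\beta}W_{\alpha\beta}$ is
smooth.

{\rm (b)} $\int|J_1|\,dq\leq5\eps\|\K_t\|$.

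{\rm (c)} For each lattice point $a$ and each $T$,
\[
\lim_{r\to0}\frac1r\int_{-T}^Tdt\int_{|q-a|<r}dq\,|J|=0 .
\]

{\rm (d)} $J=0$ almost everywhere on the set where $\rho=0$.
\end{lemma}

\begin{proof}
The sum over $\alpha$ is locally finite, and the sum over $\beta$ is locally
finite away from lattice points. The smoothness statements now follow from
Lemma~\ref{L1}(b) and Appendix~\ref{APPB}. Outside $Z$, the bracket in (\ref{J})
has divergence $-\tilde\chi_\alpha S$. Hence $\nabla\cdot J_1=-S$, and
(\ref{balance}) gives (\ref{cons}).

For (b), use $\int|W_{\alpha\beta}|\leq2\delta_{\alpha\beta}\leq\eps$ and
$\int|R_\alpha\sigma_\alpha|\leq2\eps\int|\sigma_\alpha|$, together with
$\sum_\alpha\int|\sigma_\alpha|\leq2\|\K_t\|$.

In (c), smooth terms contribute $O(r^{D-1})$, and the term
$R_\alpha\sigma_\alpha$ is covered by (\ref{point}). A funnel meets the ball
$|q-a|<r$ only if $r_{\alpha\beta}<r$. The funnels therefore contribute at most a
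constant times $\int_{-T}^T dt\sum_{\beta:\,r_{\alpha\beta}<r}|B_{\alpha\beta}|$,
which is the tail of a convergent series.

For (d), note that in the second case of (A3), $S$ and all $B_{\alpha\beta}$
vanish in the sector concerned.
\end{proof}

\section{The physical interpretation}
\label{SEC4}

\subsection{Particle trajectories}

We postulate that the configuration moves with the velocity $J/\rho$. As in
\cite{nik}, it is convenient to use an auxiliary parameter $s$. Outside $Z$, the
law of motion is
\begin{equation}\label{law}
\frac{dt}{ds}=\rho(t,Q),\qquad\frac{dQ}{ds}=J(t,Q).
\end{equation}
We call its maximal solutions {\em arcs}.

By Lemmas~\ref{L1}(c) and \ref{L2}(a), the current extends smoothly to the
boundary $u=0$ of each funnel. The part of this boundary with $\xi\in(0,1)^d$ will
be called the {\em mouth} $M_{\alpha\beta}$. The flux from it into the cell
$\alpha$ is
\begin{equation}\label{flux}
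B_{\alpha\beta}(t)\,\Gamma(\xi)\,dt\,d\xi .
\end{equation}
Exactly one arc begins at $(t,\xi)\in M_{\alpha\beta}$ if
$B_{\alpha\beta}(t)>0$, and exactly one ends there if $B_{\alpha\beta}(t)<0$. In
the latter case we call $(t,\xi)$ an {\em absorbing point}. These ends are reached
at finite $s$, because $\Delta$ is bounded near them.

An arc that ends at an absorbing point $(t,\xi)\in M_{\alpha\beta}$ is continued
by the arc that begins at $(t,\xi')\in M_{\beta\alpha}$, where
\begin{equation}\label{vertex}
y(\xi')=y(\xi).
\end{equation}
Each side uses (\ref{code}) in its own dimension. We call this event a
{\em vertex}. When there are survivors, (\ref{vertex}) just says that they do not
jump. By Lemma~\ref{L1}(a) and $B_{\beta\alpha}=-B_{\alpha\beta}$, the rule is
defined outside a set of zero flux, is one-to-one, and preserves the flux. At the
time of a vertex we let $Q$ be the outgoing configuration.

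A {\em trajectory} is a maximal chain of arcs joined in this way. Nothing in this
definition is random. We write $\E$ for the average over the initial configuration
$Q(0)$ with density $\rho_0$.

\begin{theorem}\label{T1}
Assume {\rm (A1)--(A3)} and let $\eps>0$. There is a set of initial
configurations of $\rho_0$-probability one whose trajectories are functions
$Q(t)$, defined for all $t\in\R$, with the following properties.
\begin{itemize}
\item[\rm(i)] Two of these trajectories that agree at one time agree at all
earlier and later times.
\item[\rm(ii)] Each has finitely many vertices in every bounded time interval.
Between vertices, $Q(t)$ is absolutely continuous and $dQ/dt=J/\rho$ for almost
all $t$. At a vertex, some world lines end or begin and the others are
continuous. If $\K_t$ connects only configurations that differ by at most $l$
particles in total, then at most $l$ world lines end or begin.
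\item[\rm(iii)] If $Q(0)$ has density $\rho_0$, then $Q(t)$ has density $\rho_t$
for every $t$.
\item[\rm(iv)] For every bounded interval $[t_1,t_2]$,
\begin{align}
\E\int_{t_1}^{t_2}dt\,\Big|\frac{dQ}{dt}-\frac{J_0}{\rho}\Big|
&\leq5\eps\int_{t_1}^{t_2}dt\,\|\K_t\|, \label{close}\\
\E\,(\text{\rm number of vertices in }[t_1,t_2])
&\leq\frac12\int_{t_1}^{t_2}dt\,\|\K_t\|. \label{count}
\end{align}
As $\eps\to0$, the mean number of vertices leading from $dq'$ to $dq$ during $dt$
converges weakly on $[t_1,t_2]\times\Q\times\Q$ to its Bell-type value
$\K_t^+(dq\times dq')\,dt$.
\end{itemize}
\end{theorem}

By Proposition~\ref{P1}, the theorem applies to the $\phi^4$ model at every
coupling.

Let us note three consequences of the construction. First, by (iii), every
experiment whose outcome is recorded in particle positions has the statistics
predicted by QFT. Second, $J_1$ at time $t$ is a fixed linear function of $\K_t$.
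The law therefore uses only the present wave function and Hamiltonian. It is
invariant under time reversal, which changes the signs of $J_0$ and $\K$, and it
reduces to the usual Bohmian law when $\K=0$. Third, $J_1(q)$ involves only those
transitions that have one end within $2\eps$ of $q$. A branch of the wave function
that vanishes in this neighborhood, and is not coupled to it by $\hat V$, has no
influence on the motion. This is the usual effective collapse.

\subsection{Global existence and the Born rule}

We now prove Theorem~\ref{T1}. We treat positive times, since negative times are
treated in the same way. The configurations in which identical particles coincide
form a null set. This set is invariant under (\ref{law}), by permutation
covariance and uniqueness, and it does not meet the funnels. We may therefore
ignore it, and we lift arcs to $\R^{3n}$ when taking limits.

\medskip\noindent{\it Step 1: conservation of flux.}
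Let $\Sigma_T=\{(T,q):q\notin Z,\ \rho_T(q)>0\}$. This section is transversal to
the current and carries the flux $\rho_T\,dq$. Along a trajectory $t$ never
decreases, and it increases strictly at $\Sigma_T$. Hence a trajectory that meets
$\Sigma_T$ has no other point with $t=T$. Both (\ref{law}) and (\ref{vertex}) are
uniquely solvable backwards. It follows that trajectories starting at different
points of $\Sigma_0$ are disjoint, and that none of them returns to a point it has
visited. Let $\Omega$ be the union of their forward parts, including the points
on the mouths.

The flow of a smooth divergence-free field preserves the flux between transversal
sections, and the volume element in a flow tube is the flux times $ds$. By
Lemma~\ref{L1}(c), this holds up to the mouths. The vertices preserve the flux as
well. By induction on the number of vertices passed, and by disjointness, we
obtain
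\begin{equation}\label{cross}
\E\,(\text{number of crossings of }C)=\text{absolute flux through }C\cap\Omega
\end{equation}
for every Borel subset $C$ of a transversal section, including the transversal
parts of the mouths. In the same way, for every measurable $F\geq0$,
\begin{equation}\label{box}
\E\int ds\,F(t(s),Q(s))=\int_\Omega dt\,dq\,F(t,q).
\end{equation}
Neither identity assumes global existence.

\medskip\noindent{\it Step 2: trajectories reach all times.}
Fix $T>0$ and consider the trajectories that never leave $t\leq T$. We show that
they have probability zero.

By (\ref{cross}) and (\ref{Bprop}), the mean number of vertices with
$0\leq t\leq T$ is finite. Also by (\ref{cross}), an absorbing point at which
(\ref{vertex}) has no solution is reached with probability zero. By (\ref{box}),
the mean length traveled in configuration space is at most
$\int_0^Tdt\int dq\,|J|$, which is finite by (A1) and Lemma~\ref{L2}(b). Thus
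almost every trajectory under consideration has a last arc. This arc converges to
a point $(t_*,q_*)$ and does not end at an absorbing point.

Suppose that $q_*\notin Z$. The arc is maximal and eventually stays in a compact
set on which the current is smooth. It therefore spends an infinite interval of
$s$ in that set. This has probability zero, by (\ref{box}) applied to the
indicators of a countable exhaustion by compact sets.

Otherwise $q_*$ belongs to one of countably many lattice points or segments. Fix
one of them, and let $\ell(q)$ be the distance from it. Let $A$ be the event that
the last arc is of the kind just described and converges to this point or
segment. Let $\Omega_A$ be the union of these last arcs. Along each of them,
$\ell$ is positive and tends to zero. Hence, for all sufficiently small $r$,
\begin{equation}\label{Xr}
X_r\equiv\frac1r\int_{\rm last\ arc}ds\;1_{\{\ell<r\}}
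\Big(\frac{d\ell}{ds}\Big)^{\!-}\geq1 .
\end{equation}
By Fatou's lemma, the probability of $A$ is at most
$\liminf_{r\to0}\E(1_AX_r)$. For a lattice point this is zero, by
$|d\ell/ds|\leq|J|$, Eq.~(\ref{box}) and Lemma~\ref{L2}(c).

For a segment, use units in which $\delta=1$, and write $J=BW+J'$ with $J'$
smooth. Where $W\neq0$ we have $\ell=w(u)$ and $W\cdot\nabla\ell\geq0$. Therefore
\[
(d\ell/ds)^-\leq|J'|+B^-\,W\cdot\nabla\ell ,
\]
with the last term read as zero where $W=0$. The region $\ell<r$ has volume
$O(r^{D-1})$. Thus (\ref{box}) and (\ref{W}) give
\begin{equation}\label{seg}
\E(1_AX_r)\leq O(r^{D-2})+\int_0^T\!dt\int d\xi\,B^-(t)\Gamma(\xi)\;
\frac1r\int_{w(u)<r}\!du\,w'(u)\,1_{\Omega_A}(t,u,\xi).
\end{equation}
The average over $u$ is at most 1. If $B^-(t)\Gamma(\xi)>0$, then $(t,\xi)$ is an
absorbing point. By transversality, all points with $u>0$ near $(t,0,\xi)$ lie on
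arcs that end at absorbing points. They do not belong to $\Omega_A$, so the
average vanishes for small $r$. By dominated convergence and $D\geq3$, the
right-hand side of (\ref{seg}) tends to zero.

Hence almost every trajectory passes every time $T$, and does so after finitely
many vertices.

\medskip\noindent{\it Step 3: the Born rule.}
Put $F=\rho\,1_{\{0<t<T\}}$ in (\ref{box}). By (\ref{law}) and Step 2, the
left-hand side equals $T$. This is also the integral of $F$ over the whole space.
Therefore $\Omega$ contains almost every point with $t>0$ and $\rho>0$. At
positive times $\Omega$ is a union of integral curves. Fubini's theorem in flow
tubes around $\Sigma_T$ then shows that $\Omega$ contains almost every point of
$\Sigma_T$, for each $T>0$. By (\ref{cross}), the probability of meeting a set
$C\subset\Sigma_T$ is $\int_C\rho_T\,dq$. This is (iii), once $t$ is shown to be
a valid parameter.

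\medskip\noindent{\it Step 4: continuity and determinism.}
The current $(\rho,J)$ does not vanish on any arc of a trajectory. By
Lemma~\ref{L2}(d) and (\ref{box}), almost every trajectory therefore has
$dt/ds>0$ for almost all $s$. Then $t(s)$ is strictly increasing and has a locally
absolutely continuous inverse. The arcs have finite length in bounded time
intervals. Hence $Q(t)$ is absolutely continuous on them, up to their ends, and
$dQ/dt=J/\rho$ almost everywhere.

By Lemma~\ref{L1}(c), the configurations on the two sides of a vertex are
$p_{\alpha\beta}$ and $p_{\beta\alpha}$, with the carrier shifted in both by
$\delta\,y(\xi)$ along the first axis. So the world lines of all survivors are
continuous. Particles common to $q$ and $q'$ were rounded to common sites in
(\ref{B}). Hence, under the last hypothesis in (ii), $B_{\alpha\beta}$ vanishes
when $\alpha$ and $\beta$ differ by more than $l$ particles. This proves (ii).

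A configuration outside $Z$, together with the time, determines its arc. A
trajectory is in $Z$ only at a vertex. There the configuration determines the
segment and the value of $y$, and hence the point of the mouth. Thus (i) follows
from the disjointness shown in Step 1.

\medskip\noindent{\it Step 5: comparison with Bell-type QFT.}
The left-hand side of (\ref{close}) is the mean of $\int|J_1|\,ds$ over the given
time interval. So (\ref{close}) follows from (\ref{box}) and Lemma~\ref{L2}(b).

By Step 3 and Lemma~\ref{L2}(d), $\Omega$ contains almost every point with $t>0$
at which the current is nonzero. The flow-tube argument of Step 3 therefore
applies to the mouths. By (\ref{flux}) and (\ref{cross}), the mean number of
vertices from $\beta$ to $\alpha$ during $dt$ is exactly $B_{\alpha\beta}^+dt$,
and $y$ has the distribution $\kappa$. Together with (\ref{Bprop}), this gives
(\ref{count}).

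Let $\mu=\K_t\,dt$ on $[t_1,t_2]\times\Q\times\Q$. Let $L_\eps$ be the probability
kernel that keeps $t$, chooses $(\alpha,\beta)$ with weight
$\pi_{\alpha\beta}(q,q')$, and replaces $(q,q')$ by the points of
$I_{\alpha\beta}$ and $I_{\beta\alpha}$ with a common $\kappa$-distributed $y$.
If $\alpha=\beta$, let it replace both by the lattice point of $\alpha$. Since the
segments are disjoint, the mean measure of the vertices is $(L_\eps\mu)^+$.

The kernel moves each configuration by less than $2\eps$. Hence
$L_\eps(\mu^\pm)\to\mu^\pm$ weakly, by dominated convergence. For every continuous
$F$ with $0\leq F\leq1$, we have
$\|(L_\eps\mu)^+\|\geq\int F\,d(L_\eps\mu)\to\int F\,d\mu$. Taking the supremum
over $F$ gives $\liminf\|(L_\eps\mu)^+\|\geq\|\mu^+\|$. On the other hand,
$(L_\eps\mu)^+\leq L_\eps(\mu^+)$, and the latter measure has mass $\|\mu^+\|$.
The difference of these two measures thus tends to zero in norm, and
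$(L_\eps\mu)^+\to\mu^+$ weakly. This proves (iv) and completes the proof of
Theorem~\ref{T1}. \qed

\subsection{Features that cannot be avoided}

Our construction treats the vacuum separately, depends on arbitrarily remote
digits of the coordinates, and uses a fixed lattice. Could a better construction
keep the vacuum as a point, be regular, or be rotationally symmetric?

In this subsection, $\Q$ contains the vacuum as a single point and has no
auxiliary particle. For a given wave function, any deterministic theory whose
only further variables are particle positions provides a measurable map $\Phi$
from the configuration at one time to the configuration at another.

\begin{theorem}\label{T2}
Let $\Phi:\Q\to\Q$ carry one Born distribution to another. Let $p_n$ and $p_n'$ be
their respective probabilities for $n$ particles.
\begin{itemize}
\item[\rm(a)] We have $p_0'\geq p_0$. In particular, in a reversible theory the
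vacuum probability is constant.
\item[\rm(b)] Suppose that a set of probability one is covered by countably many
sets, each of which is mapped by $\Phi$ in a Lipschitz way from one sector into
one sector. Then $\Phi$ almost surely does not increase the number of particles.
\item[\rm(c)] Suppose that $\Phi$ commutes with the rotations about some point, on
a rotation-invariant set of probability one. Then $p_0'+p_1'\geq p_0+p_1$.
\end{itemize}
\end{theorem}

\begin{proof}
A Born distribution has a density in every sector with $n\geq1$.

(a) If $p_0>0$, the image of the vacuum is a point of probability at least $p_0$.
It can only be the vacuum.

(b) A Lipschitz image of a subset of $\R^{3n}$ has measure zero in $\R^{3n'}$ when
$n'>n$. The configurations whose particle number increases are thus mapped into a
null set, so they have probability zero.

(c) Take the center of the rotations as the origin. A 1-particle configuration
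${\bf x}\neq0$ is invariant under the rotations about the axis through ${\bf x}$.
The same must hold for the finite configuration $\Phi({\bf x})$, so all its
particles lie on this axis. Configurations of two or more particles on a line
through the origin form a null set. Hence $\Phi({\bf x})$ almost surely has at
most one particle. The vacuum is covered by the proof of (a).
\end{proof}

By (a), some extra variable is needed whenever the vacuum can decay.
Theorem~\ref{T1} shows that a single particle is enough. Part (b) is the valid
core of the expectation that creation must be stochastic: it excludes regular
deterministic flows, though not all deterministic flows. By (c), a
rotation-covariant law cannot describe the decay of a spherically symmetric
1-particle state under a spherically symmetric Hamiltonian. The particular lattice
that we used is arbitrary, but some structure that breaks rotation symmetry is
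required.

\section{Conclusion}
\label{SEC5}

We have shown that determinism, continuous world lines and the exact Born rule are
compatible with the real creation and destruction of particles. The positions of
the existing particles are sufficient for this. The infinitely many dead particles
of \cite{nik} are replaced by one auxiliary particle in the vacuum sector, and by
none if that sector is unoccupied. The random jumps of \cite{dgtz1,dgtz2} are
replaced by events that are fixed by the initial configuration.

The result has limits. It assumes smooth currents and a finite mean jump rate,
which we have verified for an interacting model with cutoffs, and we do not claim
that the cutoffs can be removed. The Born rule holds on the time slices of one
frame. Velocities are unbounded near a vertex, and the correction to the velocity
acts on all particles, although its mean effect is bounded by (\ref{close}). We
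have compared the velocities and the rates of single events with those of
Bell-type QFT, but not the correlations between successive events. Finally, the
law contains arbitrary choices, and one may well prefer the stochastic theory for
its simplicity and symmetry. Such a preference, however, cannot be derived from
the Born rule.

\appendix

\section{Estimates for the scalar model}
\label{APPA}

Here we prove Proposition~\ref{P1}. We begin with a bound on the number operator
$\hat N$, of a type familiar from \cite{gj}. Let $\hat a_j$ be the destruction
operators of an orthonormal 1-particle basis. Since $\hat V$ is normally ordered
and of degree four, the commutation relations give
\[
\hat N\hat V+\hat V\hat N=2\sum_j\hat a_j^\dagger\hat V\hat a_j+4\hat V
\]
on vectors $\psi$ with a bounded number of particles. Put
$\hat A=\hat H+E_0+1\geq1$. From $\hat V\geq-E_0$ and
$\hat N\hat H_0\geq m\hat N^2$ we obtain
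\begin{equation}\label{NH}
{\rm Re}\,\langle\hat N\psi|\hat A\psi\rangle\geq
m\|\hat N\psi\|^2-2E_0\|\psi\|^2 .
\end{equation}
Let $\Psi$ be in the domain of $\hat H$. Let $\psi_L$ be its projection onto the
subspace $\hat N\leq L$, orthogonal with respect to the quadratic form of
$\hat A$. By the definition of the Friedrichs extension, $\psi_L\to\Psi$.
Moreover, $\|\psi_L\|\leq\|\hat A\Psi\|$ and
$\langle\hat N\psi_L|\hat A\psi_L\rangle=\langle\hat N\psi_L|\hat A\Psi\rangle$.
Thus (\ref{NH}) bounds $\|\hat N\psi_L\|$ by a constant times $\|\hat A\Psi\|$,
uniformly in $L$. In the limit,
\begin{equation}\label{Nbound}
\|\hat N\Psi\|\leq C\|\hat A\Psi\| .
\end{equation}
For the states of Proposition~\ref{P1}, the map $t\mapsto(\hat N+1)\Psi_t$ is
therefore smooth.

Each component $\Psi_n$ has a compactly supported Fourier transform. It is thus
smooth in $(t,q)$ and real-analytic in $q$. At each time it either vanishes
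identically or is nonzero almost everywhere. By (\ref{K}) and (\ref{J0}), this
gives (A3).

Put $\psi_\tau=e^{-\tau\omega_i}\Psi_n$. Every derivative of $\psi_\tau$ is
uniformly $O(e^{-m\tau})$, so $J_0$ is smooth. The Cauchy--Schwarz inequality
gives $\int|J_0|\,dq\leq(\Lambda/m)\langle\Psi_t|\hat N|\Psi_t\rangle$. This
proves (A1). Since $\nabla_i^2\psi_\tau=(m^2-\partial_\tau^2)\psi_\tau$, we also
have
\[
\nabla_i\cdot{\bf J}_{0,i}
=-2\,n!\int_0^\infty d\tau\,\partial_\tau\,{\rm Im}\,
(\psi_\tau^*\partial_\tau\psi_\tau)
=-2\,n!\,{\rm Im}\,(\Psi_n^*\,\omega_i\Psi_n).
\]
The operator $\hat H$ is contained in the adjoint of the operator that it extends,
so it acts in each sector as $\hat H_0+\hat V$. Now (\ref{balance}) follows from
$\partial_t\rho=2\,n!\,{\rm Im}\,[\Psi_n^*(\hat H\Psi)_n]$.

Finally, $\hat V$ is a sum of five terms, with $j$ creation and $l=4-j$
destruction operators. Their position kernels $v_j$ are square-integrable, with
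$\|v_j\|_2\leq\frac\lambda4\binom4j\|g\|_1\|f\|_2^4$. Let $\zeta$, $x$ and $x'$
denote the positions of $n$ unaffected, $j$ created and $l$ destroyed particles.
The corresponding contribution to
$\langle\Psi|\hat P(dq)\hat V\hat P(dq')|\Psi'\rangle$ is the measure
\[
\frac{\sqrt{(n+j)!\,(n+l)!}}{n!}\;
\Psi_{n+j}^*(\zeta,x)\,v_j(x,x')\,\Psi'_{n+l}(\zeta,x')\;d\zeta\,dx\,dx' ,
\]
placed at $q=\zeta\cup x$, $q'=\zeta\cup x'$. Its total variation is at most
$(n+4)^2\|v_j\|_2\|\Psi_{n+j}\|\,\|\Psi'_{n+l}\|$. The sum over $n$ and $j$ is at
most $C\|(\hat N+1)\Psi\|\,\|(\hat N+1)\Psi'\|$. Thus $\K_t$ is a bounded
quadratic function of the smooth vector $(\hat N+1)\Psi_t$. This proves (A2). The
last statement of the proposition follows from $j+l=4$. \qed

\section{The divergence equation in a cube}
\label{APPB}

Let $U\subset\R^D$ be an open cube with center $a$ and side $2\eps$. Fix a smooth
probability density $h$ with compact support in $U$. For an integrable $\sigma$
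with compact support in $U$, the operator of \cite{bog} is
\begin{align}
(R\sigma)(q)&=\int dq'\,G(q,q')\,\sigma(q'),\\
G(q,q')&=(q-q')\int_1^\infty dr\,r^{D-1}\,h\big(q'+r(q-q')\big).
\end{align}
The kernel is smooth for $q\neq q'$, and $|G|\leq C|q-q'|^{1-D}$ for $q'\in U$.
It vanishes unless $q$ lies on a segment from $q'$ to the support of $h$. Hence
$R\sigma$ has compact support in $U$.

For a bounded vector field $F$, the substitution $z=q'+r(q-q')$, $\tau=1/r$ gives
\[
\int dq\,F\cdot R\sigma=\int dq'\,dz\,\sigma(q')h(z)
\int_0^1d\tau\,(z-q')\cdot F\big(q'+\tau(z-q')\big).
\]
Since $|z-q'|\leq2\eps$, this implies $\int|R\sigma|\leq2\eps\int|\sigma|$.
Taking $F$ to be a gradient, we find that $\nabla\cdot R\sigma=\sigma$ in the
sense of distributions whenever $\int\sigma=0$.

If $\sigma$ is smooth, then so is $R\sigma$. Indeed, in the equivalent formula
\[
(R\sigma)(q)=\int dz\,\sigma(q-z)\,z\int_0^\infty dr\,(1+r)^{D-1}h(q+rz),
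\]
derivatives with respect to $q$ act only on $\sigma$ and $h$. Now let $\sigma$
have the properties stated after (\ref{sigma}), and let $q_0\neq a$. With a smooth
cutoff, split $\sigma$ into a part that is smooth in $(t,q)$ and a part that
vanishes near $q_0$. For the second part, use the smoothness of $G$ off the
diagonal and the smoothness in $t$ with values in $L^1$. It follows that $R\sigma$
is smooth in $(t,q)$ for $q\neq a$.

Lastly, the quantity $r^{-1}\int_{|q-a|<r}dq\,|q-q'|^{1-D}$ is bounded uniformly
in $r$ and $q'$, and it tends to zero as $r\to0$ for $q'\neq a$. Dominated
convergence gives
\begin{equation}\label{point}
\lim_{r\to0}\frac1r\int_{-T}^Tdt\int_{|q-a|<r}dq\,|R\sigma|=0 .
\end{equation}

\end{document}
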